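\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbf X}\newcommand{\bW}{\mathbf W}\newcommand{\bB}{\mathbf B}
\newcommand{\bA}{\mathbf A}\newcommand{\bD}{\mathbf D}\newcommand{\bY}{\mathbf Y}
\newcommand{\bI}{\mathbf I}\newcommand{\sP}{\mathscr P}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sur}{Sur}
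\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\re}{Re}

\title{Cokernel statistics at all primes\\ for walk matrices of random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bW=(b,\bX b,\ldots,\bX^{n-1}b)$, where $\bX$ is a random integer matrix with independent balanced entries. Van Werde determined the limiting law of $\coker(\bW)$ modulo a fixed integer and a fixed polynomial in $\bX$. We remove both truncations, in the same range of sparsity. For polynomially bounded entries, the ratios of consecutive invariant factors of $\bW$, apart from the last ratio, converge jointly to independent zeta-distributed integers. In particular, $\coker(\bW)$ is cyclic with limiting probability $\prod_{j\ge2}\zeta(j)^{-1}$. With two or more starting vectors, the entire cokernel converges in law as a $\Z[x]$-module.

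Van Werde also conjectured a formula for the probability that $\det\bW$ has no odd square factor. We prove the formula for graphs with large uniform weights. For unweighted graphs, we reduce the conjecture to excluding squares of superpolynomially large primes from the last invariant factor.
\end{abstract}

\section{Introduction}
What does the Smith normal form of the walk matrix of a random graph look like? Given $\bX\in\Z^{n\times n}$ and $\bB\in\Z^{n\times k}$, put
\[
\bW:=(\bB,\bX\bB,\ldots,\bX^{n-1}\bB),\qquad M:=\coker(\bW)=\Z^n/\bW(\Z^{nk}).
\]
We write $b$ for the first column of $\bB$, and the main case is $k=1$. If $\bX$ is the adjacency matrix of a simple graph and $b$ is the all-ones vector, then a criterion of Wang \cite{Wang} shows that the graph is determined by its generalized spectrum whenever $2^{-\lfloor n/2\rfloor}\det\bW$ is odd and square-free.

This led Van Werde \cite{VW} to study $M$ for random directed graphs, treating it as a $\Z[x]$-module on which $x$ acts as $\bX$. His assumptions, for a fixed $k$ and a set of primes $\sP$, are as follows.
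\begin{enumerate}
\item[(A1)] The entries of $\bX$ are independent, and $\P(\bX_{i,j}\equiv a\bmod p)\le1-\alpha_n$ for all $i,j,a$ and all $p\in\sP$, where $n\alpha_n/\ln n\to\infty$.
\item[(A2)] The matrix $\bB$ is deterministic and has rank $k$ modulo every $p\in\sP$.
\end{enumerate}
For a prime $p$, let $\delta_1,\delta_2,\ldots$ be independent random integers with $\P(\delta_j\ge a)=p^{-ja}$ for $a\ge0$. Define a random finite group by $G_p:=\bigoplus_{i\ge1}\Z/p^{\delta_i+\delta_{i+1}+\cdots}\Z$.

\begin{theorem}[{Van Werde \cite[Theorems 1.2 and 1.3, Proposition 3.13]{VW}}]\label{thm:VW}
Fix $m\ge1$.
\begin{enumerate}
\item[(i)] If $k=1$, $b\not\equiv0\bmod p$, and $\bX$ is uniform modulo $p^m$, then the group $M/p^mM$ converges in law to $G_p/p^mG_p$.
\item[(ii)] Assume (A1) and (A2) with $\sP$ finite. Fix a nonconstant monic $Q\in\Z[x]$, and for $p\in\sP$ fix a finite module $N_p$ over $S_p:=\Z[x]/(p^m,Q)$. Then the probability that $M/(p^m,Q)M\cong N_p$ for all $p\in\sP$ tends to
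\[
\prod_{p\in\sP}\frac{1}{(\#N_p)^k\,\#\Aut(N_p)}\prod_{\kappa}\prod_{j\ge1}\Bigl(1-\frac{\#\Ext^1_{S_p}(N_p,\kappa)}{\#\Hom_{S_p}(N_p,\kappa)}(\#\kappa)^{-k-j}\Bigr),
\]
where $\kappa$ runs over the quotients of $S_p$ by its maximal ideals.
\end{enumerate}
\end{theorem}

Part (ii) sees only finitely many maximal ideals of $\Z[x]$, so it does not determine even the rank of $\bW$ modulo one prime. The removal of $Q$ and the passage to all primes are posed as problems in \cite{VW}. More precisely, put
\[
\theta(\sP):=\prod_{p\in\sP}(1+p^{-1})\prod_{j\ge1}(1-p^{-j}).
\]
For $\{0,1\}$-valued entries and the all-ones vector, \cite[Conjecture 1.4]{VW} predicts that $\P(p^2\nmid\det\bW\text{ for all }p\in\sP)\to\theta(\sP)$ when $\sP$ is the set of odd primes.

Lvov and Van Werde \cite[Section 1.3]{LVW} formulated analogous conjectures for symmetric matrices and recorded that both problems were still open for directed graphs. Shen \cite{Shen} found the sharp sparsity threshold for finitely many primary components of $\bX\bmod p$. Xiang \cite{Xiang} proved that almost all graphs are determined by their generalized spectrum. His proof excludes certain isotropic invariant subspaces at all large primes, and does not determine the law of $M$. Nonsingularity of $\bW$ for dense directed graphs is due to Luh and O'Rourke \cite{LO}. The closest result at all primes is that of Nguyen and Wood \cite{NW}, who found the probability that $\coker(\bX)$ is cyclic for identically distributed, polynomially bounded entries with $\alpha_n\ge n^{-1+\varepsilon}$.

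\subsection{Results}
Our results at all primes use the following assumption.
\begin{enumerate}
\item[(A3)] Both (A1) and (A2) hold with $\sP$ the set of all primes, and the entries of $\bX$ and $\bB$ have absolute value at most $n^T$ for a constant $T\ge1$.
\end{enumerate}
Every model in \cite[Conjecture 1.4]{VW} satisfies (A3). If $k=1$ and $\det\bW\ne0$, let $d_1\mid\cdots\mid d_n$ be the invariant factors of $\bW$, and put $h_j:=d_{n-j+1}/d_{n-j}$ for $1\le j<n$.

\begin{theorem}\label{thm:smith}
Assume (A3) with $k=1$. Let $a_1,a_2,\ldots$ be positive integers, all but finitely many equal to $1$. Then
\[
\lim_{n\to\infty}\P\bigl(\det\bW\ne0,\ a_1\mid h_1,\text{ and }h_j=a_j\text{ for }2\le j<n\bigr)=\frac1{a_1}\prod_{j\ge2}\frac{a_j^{-j}}{\zeta(j)}.
\]
In particular, $M$ is a cyclic group with limiting probability $\prod_{j\ge2}\zeta(j)^{-1}=0.4357\ldots$.
\end{theorem}

At finitely many primes we need no bound on the entries, and we obtain the full module structure. Write $M_p:=M\otimes\Z_p$. For a finite $\Z[x]$-module $N$, let $N^\vee:=\Hom_\Z(N,\Q/\Z)$ and
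\[
w_k(N):=\frac{\#\Sur_{\Z[x]}(\Z[x]^k,N^\vee)}{(\#N)^{2k}\,\#\Aut_{\Z[x]}(N)}.
\]

\begin{theorem}\label{thm:local}
Assume (A1) and (A2) with $\sP$ finite. For $p\in\sP$, let $N_p$ be a finite $\Z[x]$-module of $p$-power order. Then
\[
\lim_{n\to\infty}\P(M_p\cong N_p\text{ for all }p\in\sP)=\prod_{p\in\sP}w_k(N_p)\prod_{j\ge k}(1-p^{-j}),
\]
and these limits sum to one. If $k=1$, then the underlying group of $M_p$ converges in law to $G_p$.
\end{theorem}

Thus, for $k=1$, the limit of $M_p^\vee$ is $\Z[x]/I$, where the ideal $I$ of $p$-power index is drawn with probability proportional to $[\Z[x]:I]^{-2}$. For $k\ge2$, the whole cokernel has a limit.

\begin{theorem}\label{thm:module}
Assume (A3) with $k\ge2$. For every finite $\Z[x]$-module $N$,
\[
\lim_{n\to\infty}\P(M\cong N)=w_k(N)\prod_{j\ge k}\zeta(j)^{-1},
\]
and these limits sum to one.
\end{theorem}

We do not prove \cite[Conjecture 1.4]{VW} in full. The next statement shows that the only remaining issue is the divisibility of $h_1$ by the square of a very large prime.

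\begin{corollary}\label{cor:conj}
Assume (A3) with $k=1$, and let $y_n\to\infty$ with $\ln y_n=o(\min\{n\alpha_n,\sqrt n\})$. For every set of primes $\sP$,
\[
\P\bigl(M/pM\text{ is a cyclic group for all }p\in\sP,\text{ and }p^2\nmid\det\bW\text{ for all }p\in\sP\cap[1,y_n]\bigr)\to\theta(\sP).
\]
\end{corollary}

For large weights we can exclude these squares as well.

\begin{theorem}\label{thm:weights}
Let $k=1$, let $b$ be the all-ones vector, and let $\bX$ be uniform on $\{0,\ldots,H-1\}^{n\times n}$, where $\ln H/(n^3\ln n)\to\infty$. For every set of primes $\sP$,
\[
\lim_{n\to\infty}\P(p^2\nmid\det\bW\text{ for all }p\in\sP)=\theta(\sP).
\]
\end{theorem}

\subsection{Proof techniques}
Theorem \ref{thm:VW} identifies the limits, so our task is to control maximal ideals of large index. For primes of moderate size we prove a moment bound that is uniform in the target module. It uses the level sets of Hal\'asz \cite{Hal} and containers in the spirit of Campos, Mattos, Morris, and Morrison \cite{CMMM}. A random projection then extends its reach to ideals of arbitrary degree.

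For large primes we need anti-concentration of approximate eigenvectors over all fields and for all eigenvalues at once. We combine the swapping argument of Kahn, Koml\'os, and Szemer\'edi \cite{KKS} and Tao and Vu \cite{TV} with the fact that $\Z[x]$ has dimension two. Theorem \ref{thm:module} then follows by the watch list method of \cite{NW}, which also appears in \cite{Xiang}: most columns determine a short list of ideals, and a fresh column eliminates each of them.

For $k=1$ we must exclude that two eigenvalues contribute at the same prime, and the first $n-1$ columns provide no list of candidate primes. Ekedahl's sieve \cite{Eke} treats such conditions when the entries range over a long interval, but ours may take only two values. We instead split the last column into two independent parts. The bad event then says that two independent random points of the plane are congruent modulo a large prime. We bound its probability with an interpolation determinant. This step is related to the larger sieve \cite{Gal,HV} and to the method of Bombieri and Pila \cite{BP}.

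\subsection{Structure of this paper}
Section \ref{sec:local} proves Theorem \ref{thm:local}. Section \ref{sec:global} proves Theorems \ref{thm:smith} and \ref{thm:module} and Corollary \ref{cor:conj}. Section \ref{sec:weights} proves Theorem \ref{thm:weights}, and Section \ref{sec:future} lists open problems.

Throughout, $n$ is large and $c_j:=(x\bI-\bX)e_j\in\Z[x]^n$. The module $M$ is the quotient of $\Z[x]^n$ by $c_1,\ldots,c_n$ and the columns of $\bB$. A maximal ideal $\fm$ lies in the \emph{support} of $M$ exactly when these vectors fail to span $(\Z[x]/\fm)^n$. The \emph{degree} of $\fm\ni p$ is $[\Z[x]/\fm:\F_p]$.

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

\subsection{Return probabilities}
Let $G$ be an Abelian group, let $g\in G^n$, and let $0<t\le1/5$. With $\mu$ the Haar probability measure on the character group of $G$, define
\[
\psi(\chi):=\sum_{i=1}^n\bigl(1-\re\chi(g_i)\bigr),\qquad\rho_t(g):=\int e^{-t\psi(\chi)}\,d\mu(\chi).
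\]
Call $\eta\in\Z^n$ \emph{$t$-lazy} if it is the difference of two independent vectors with independent Poisson$(t/2)$ coordinates. Then $\rho_t(g)=\P(\sum\eta_ig_i=0)$. The value $\rho_t(g)$ cannot decrease if we apply a homomorphism to $g$ or replace some coordinates by zero.

If $\xi_1,\ldots,\xi_n$ are independent random integers with $|\E z^{\xi_i}|\le e^{-t(1-\re z)}$ for $|z|=1$, then Fourier inversion gives
\begin{equation}\label{eq:atom}
\P\Bigl(\sum\xi_ig_i=a\Bigr)\le\rho_t(g)\qquad\text{for all }a\in G.
\end{equation}
This applies to Poisson$(t)$ variables. It also applies to Bernoulli$(s)$ variables with $s:=2t/(1+2t)$, because $|1-s+sz|^2=1-2s(1-s)(1-\re z)$ and $s(1-s)\ge t$.

The convexity argument in part (a) below also appears in \cite{Shen}, and part (b) is a form of Odlyzko's lemma \cite{Odl}.

\begin{lemma}\label{lem:basic}
(a) If $g$ has $w$ nonzero coordinates, then $\rho_t(g)\le e^{-\min\{tw,1\}/2}$.
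(b) If $G$ is a vector space and the $g_i$ span a subspace of dimension at least $r$, then $\rho_t(g)\le e^{-tr/2}$.
\end{lemma}
\begin{proof}
In (a), the function $\psi$ has mean $w$ and takes values in $[0,2w]$. By convexity, $\rho_t(g)\le(1+e^{-2tw})/2$, which implies the claim. In (b), keep only $r$ linearly independent coordinates. The return probability then factorizes, and (a) applies to each factor.
\end{proof}

We use the extreme point reduction of Lee \cite[Lemma 2.1]{Lee} in the following form.

\begin{lemma}\label{lem:twopoint}
Suppose that (A1) holds at $p$ and that $t\le\alpha_n/2$. Then we may write $\bX_{i,j}=\bA_{i,j}+\bD_{i,j}\bY_{i,j}$, where $\bY$ has independent Bernoulli$(s)$ entries and is independent of $(\bA,\bD)$. Moreover, $p\nmid\bD_{i,j}$, and both $\bA_{i,j}$ and $\bA_{i,j}+\bD_{i,j}$ are possible values of $\bX_{i,j}$.
\end{lemma}
\begin{proof}
The laws on $\F_p$ with all atoms at most $1-s$ form a polytope. A vertex has at most one coordinate in $(0,1-s)$, so it has two atoms, of masses $1-s$ and $s$. Since $s\le\alpha_n$, the law of $\bX_{i,j}\bmod p$ is a mixture of vertices. Sample a vertex, and lift each of its two residues according to the conditional law of $\bX_{i,j}$ in that class.
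\end{proof}

Given $(\bA,\bD)$, we put
\[
\rho^*(g):=\max_{j\le n}\rho_t(\bD_{1,j}g_1,\ldots,\bD_{n,j}g_n).
\]
By \eqref{eq:atom}, conditionally on $(\bA,\bD)$, we have $\P(\sum_i\bX_{i,j}g_i=a)\le\rho^*(g)$ for all $j$ and $a$.

The next lemma says that a lazier walk returns much more often, unless $g$ is essentially spread over a finite subgroup.

\begin{lemma}\label{lem:dichotomy}
For all $C\ge1$ and $\varepsilon>0$ there is $K\ge2$, independent of $G,n,g,t$, with the following property. If $\rho_{t/K}(g)\le C\rho_t(g)$, then some finite subgroup $H\subseteq G$ satisfies
\[
\#\{i:g_i\notin H\}\le K/t\qquad\text{and}\qquad\rho_t(g)\le(1+\varepsilon)/\#H.
\]
\end{lemma}
\begin{proof}
Put $U_r:=\{\chi:t\psi(\chi)\le r^2\}$. These sets are symmetric, and $U_rU_{r'}\subseteq U_{r+r'}$ because $2\psi(\chi)=\sum|1-\chi(g_i)|^2$. Choose $R\ge1$ with $Ce^{-R^2/2}\le\varepsilon/(1+\varepsilon)$, an integer $J\ge eC(1+\varepsilon)$, and $K:=(3J+1)^2R^2$. We have $\rho_t\le\mu(U_R)+e^{-R^2/2}\rho_{t/K}$, so $\rho_t\le(1+\varepsilon)\mu(U_R)$. Consequently,
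\[
\mu(U_{\sqrt K})\le e\rho_{t/K}\le J\mu(U_R).
\]
Let $\Gamma$ be the open subgroup generated by $U_R$. If it had an element of word length $3J$, then elements of lengths $0,3,\ldots,3J$ would give $J+1$ disjoint translates of $U_R$ inside $U_{\sqrt K}$. This is impossible, so $\Gamma\subseteq U_{\sqrt K}$. Let $H$ be the annihilator of $\Gamma$. Then $1/\#H=\mu(\Gamma)\ge\mu(U_R)$, and $\#\{i:g_i\notin H\}$ is the mean of $\psi$ over $\Gamma$.
\end{proof}

\subsection{Counting tuples that do not equidistribute}

\begin{proposition}\label{prop:count}
There is an absolute constant $c>0$ with the following property. Suppose that $\ln n\le L=o(\min\{tn,\sqrt n\})$. For large $n$, every Abelian group $N$ with $\#N\le e^L$ satisfies
\[
\sum_{\substack{g\in N^n\text{ generating }N\\ \rho_t(g)>(1+1/n)/\#N}}\rho_t(g)^n\le e^{-ctn}.
\]
\end{proposition}
\begin{proof}
We first show that, for any fixed $K\ge1$ and $t':=t/K$,
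\begin{equation}\label{eq:crude}
\sum_{g\in N^n}\rho_{t'}(g)^n\le80^n.
\end{equation}
Given $g$, put $S_\ell:=\{\chi:t'\psi(\chi)\le\ell\}$. Since $\rho_{t'}(g)\le\sum_{\ell\ge1}e^{1-\ell}\#S_\ell/\#N$, some integer $\ell\ge1$ satisfies $\rho_{t'}(g)\le5e^{-\ell/2}\#S_\ell/\#N$. Let $\varphi(a)$ be the mean of $\re\chi(a)$ over $\chi\in S_\ell$. By Parseval's identity and the definition of $S_\ell$,
\[
\sum_{a\in N}\varphi(a)^2=\frac{\#N}{\#S_\ell},\qquad\sum_i(1-\varphi(g_i))\le\frac\ell{t'}.
\]
By Hoeffding's inequality, the mean $\tilde\varphi$ over some sample of $O(L)$ characters is within $1/4$ of $\varphi$ everywhere. The set $\Omega:=\{\tilde\varphi\ge1/2\}$ then has size at most $16\#N/\#S_\ell$, and $g_i\in\Omega$ for all but at most $4\ell/t'$ indices. In particular, $\rho_{t'}(g)\le80e^{-\ell/2}/\#\Omega$. There are $e^{O(L^2)}=e^{o(n)}$ possible sets $\Omega$. Each pair $(\ell,\Omega)$ accounts for at most
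\[
(1+n\#N)^{4\ell/t'}(\#\Omega)^n\le e^{\ell n/4}(\#\Omega)^n
\]
tuples. Summing over the pairs proves \eqref{eq:crude}.

Take $K$ from Lemma \ref{lem:dichotomy} with $C=160$ and $\varepsilon=0.01$. By \eqref{eq:crude}, the tuples with $\rho_{t/K}(g)>160\rho_t(g)$ contribute at most $2^{-n}$. Each remaining $g$ has a subgroup $H$ with $w:=\#\{i:g_i\notin H\}\le K/t$ and $\rho_t(g)\le1.01/\#H$.

Consider first those $g$ for which $\psi(\chi)\le n/4$ for some $\chi$ that is nontrivial on $H$. There are $e^{O(L^2+L/t)}=e^{o(n)}$ choices for $H$, for $\chi$, and for the positions and values of the coordinates outside $H$. The sum of $\re\chi(g_i)$ over the other coordinates is at least $n/2$. By Hoeffding's inequality, this leaves at most $e^{-n/8}(\#H)^n$ choices for them. These tuples contribute at most $e^{o(n)}1.01^ne^{-n/8}\le e^{-n/10}$.

For every other $g$, Lemma \ref{lem:basic}(a) and $tw\le K$ give
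\[
\rho_t(g)\le\frac{\rho_t(g\bmod H)}{\#H}+e^{-tn/4}\le\Bigl(1+\frac1n\Bigr)\frac{e^{-tw/(2K)}}{\#H}.
\]
If $w=0$, then $H=N$, and $g$ does not occur in the sum. If $w\ge1$, then $N/H$ and its character group are generated by $w$ elements, so there are at most $(\#N)^w$ choices for $H$. The total contribution is at most $e\sum_{w\ge1}(n(\#N)^2)^we^{-twn/(2K)}\le e^{-tn/(4K)}$.
\end{proof}

\subsection{Estimates for primes of moderate size}\label{sec:moderate}
Let $\ln n\le L=o(\min\{n\alpha_n,\sqrt n\})$, and let $p\le e^L$ be a prime at which (A1) and (A2) hold. The estimates of this subsection hold for $n$ beyond a threshold that does not depend on $p$.

Put $t:=\min\{\alpha_n/2,1/5\}$ and condition on $(\bA,\bD)$ from Lemma \ref{lem:twopoint}. Multiplying the coordinates by integers prime to $p$ permutes the generating tuples of a $p$-group $N$. Hence, if $\#N\le e^{9L}$, then Proposition \ref{prop:count} gives
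\begin{equation}\label{eq:count}
\sum_{\substack{g\in N^n\text{ generating }N\\ \rho^*(g)>(1+1/n)/\#N}}\rho^*(g)^n\le ne^{-ctn}.
\end{equation}

\begin{lemma}\label{lem:moment}
A $\Z[x]$-module $N$ of $p$-power order at most $e^{9L}$ is a quotient of $M$ with probability at most $3/((\#N)^k\#\Aut(N))$.
\end{lemma}
\begin{proof}
As in \cite{VW}, surjections $M\to N$ correspond to tuples $g$ that generate the group $N$ and satisfy $g\bB=0$ and $g\bX=xg$. There are $(\#N)^{n-k}$ tuples with $g\bB=0$, and $\P(g\bX=xg)\le\rho^*(g)^n$. By \eqref{eq:count}, the expected number of surjections is at most $e(\#N)^{-k}+ne^{-ctn}\le3(\#N)^{-k}$. Finally, $\Aut(N)$ acts freely on the surjections.
\end{proof}

\begin{lemma}\label{lem:degree}
With probability at least $1-2e^{-3L}$, the support of $M$ contains no $\fm\ni p$ of index greater than $e^{9L}$.
\end{lemma}
\begin{proof}
We may assume that $k=1$. Put $\varepsilon:=e^{-5L}$.

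\emph{Eigenvectors.} We claim that, with probability at least $1-e^{-3L}$, the following holds for every finite field $F=\F_p[\lambda]$ with $\#F>e^{9L}$: every nonzero $v\in F^n$ with $v\bX=\lambda v$ has $\rho^*(v)\le\varepsilon$.

Suppose that some $v$ violates this. Let $\ell$ be minimal with $p^\ell\ge n^2/\varepsilon$, and put $N:=\F_p^{\ell+1}$. Then $\#N\le e^{9L}<\#F$. For a nonzero linear functional $\tau:F\to\F_p$, the map
\[
\Phi:F\to N,\qquad a\mapsto(\tau(a),\tau(\lambda a),\ldots,\tau(\lambda^\ell a))
\]
is therefore surjective. The $\F_p$-span of the $v_i$ is stable under $\lambda$, so it equals $F$. Thus the $g_i:=\Phi(v_i)$ generate $N$. If $\pi,\sigma:N\to\F_p^\ell$ delete the last and the first coordinate respectively, then $(\pi g)\bX=\sigma g$.

For fixed $a\ne0$ and uniformly random $\tau\ne0$, we have $\P(\pi\Phi(a)=0)\le p^{-\ell}$. So each of the $n$ return probabilities defining $\rho^*(\pi g)$ exceeds the corresponding one for $v$ by a nonnegative amount of mean at most $p^{-\ell}$. For some $\tau$ we therefore have
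\[
\rho^*(\pi g)\le\rho^*(v)+np^{-\ell}\le(1+1/n)\rho^*(g),\qquad\rho^*(g)\ge\rho^*(v)>(1+1/n)/\#N.
\]
A fixed $g$ with these properties satisfies $(\pi g)\bX=\sigma g$ with probability at most $e\rho^*(g)^n$. The claim follows from \eqref{eq:count}.

\emph{A list of candidates.} Let $\fm\ni p$ lie in the support. The vectors $b,c_1,\ldots,c_n$ span $\F_p(x)^n$, and they satisfy a relation $u_0b+\sum u_jc_j=0$ with coprime $u_0,\ldots,u_n\in\F_p[x]$. Since $b\not\equiv0\bmod p$, some $j\ge1$ has $u_j\not\equiv0\bmod\fm$. Then $c_j$ is in the span of the other $n$ vectors, both over $\F_p(x)$ and modulo $\fm$. Hence the determinant $f_j\in\F_p[x]$ of those $n$ vectors is nonzero and vanishes modulo $\fm$. Moreover, a nonzero vector orthogonal to them modulo $\fm$ is also orthogonal to $c_j$, so it is an eigenvector.

Now fix $j$ and condition on the other columns. If $f_j\ne0$, then it lies in at most $n$ maximal ideals. For each of them, fix such an orthogonal vector $v$. The probability that $\rho^*(v)\le\varepsilon$ and $v\cdot c_j=0$ is at most $\varepsilon$. A union bound over $j$ and the ideals gives $n^2\varepsilon\le e^{-3L}$.
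\end{proof}

\begin{corollary}\label{cor:tail}
(a) The support contains some $\fm\ni p$ of degree at least $r$ with probability at most $12p^{-r}+2e^{-3L}$.
(b) We have $\P(\#M_p\ge p^2)\le27p^{-2}+2e^{-3L}$. If $k\ge2$, the same bound holds for $\P(M_p\ne0)$.
\end{corollary}
\begin{proof}
There are at most $p^d$ maximal ideals of degree $d$ containing $p$. So Lemmas \ref{lem:moment} and \ref{lem:degree} bound the probability in (a) by $\sum_{d\ge r}3/(p^d-1)+2e^{-3L}$.

Outside the event in (a) with $r=2$, every composition factor of $M/p^2M$ has order $p$. Then $\#M_p\ge p^2$ forces a quotient of order $p^2$. Counting endomorphisms of $\Z/p^2\Z$ and $\F_p^2$ gives
\[
\sum_{\#N=p^2}\frac1{\#\Aut(N)}=\frac{p^2}{p^2-p}+\frac{p^4}{(p^2-1)(p^2-p)}\le5.
\]
By Lemma \ref{lem:moment}, such a quotient exists with probability at most $15p^{-2}$. If $k\ge2$, a quotient of order $p$ exists with probability at most $3/(p(p-1))\le6p^{-2}$.
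\end{proof}

\subsection{The law of $M_p$}
\begin{proof}[Proof of Theorem \ref{thm:local}]
We first show that $\#M_p$ is tight, for which we may assume that $k=1$. Let $Q_0$ be a monic lift of the product of the monic irreducibles in $\F_p[x]$ of degree at most $r$, and put $J:=(p,Q_0)$. By Corollary \ref{cor:tail}(a) with $L=\ln n$, some power of $J$ annihilates $M/pM$ with probability at least $1-12p^{-r}-o(1)$.

Suppose that this happens and that $\#(M/(p^m,Q_0^m)M)<p^m$. Then $\#(M_p/J^mM_p)<p^m$, so $J^iM_p=J^{i+1}M_p$ for some $i<m$. Nakayama's lemma gives $J^iM_p=0$, and hence $\#M_p<p^m$. By Theorem \ref{thm:VW}(ii), the limiting probability of $\#(M/(p^m,Q_0^m)M)<p^m$ is the same as for uniform entries. By Theorem \ref{thm:VW}(i), it is at least $\P(\#G_p<p^m)$. Letting $r,m\to\infty$ proves tightness.

Next let $Q_m$ be the $m$th power of the product of all monic polynomials of degree at most $m$ with coefficients in $\{0,\ldots,m\}$. Every module of $p$-power order is annihilated by $(p^m,Q_m)$ for large $m$. By tightness, the desired limit is the limit as $m\to\infty$ of the formula in Theorem \ref{thm:VW}(ii) with $Q=Q_m$.

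Let $\kappa=\Z[x]/\fm$ and $q=\#\kappa$. For large $m$, the group $\Ext^1(N_p,\kappa)$ is the same over $S_p$ as over $\Z[x]$. Indeed, both groups vanish unless $\fm$ lies in the finite support of $N_p$, and in that case $(p^m,Q_m)$ annihilates every extension. The groups $\Ext^i_{\Z[x]}(N_p,\kappa)$ are dual to the homology groups of the Koszul complex $0\to N_p\to N_p^2\to N_p\to0$ on two generators of $\fm$. Taking Euler characteristics gives $\#\Ext^1/\#\Hom=q^\sigma$, where
\[
\sigma:=\dim_\kappa\Hom(\kappa,N_p)=\dim_\kappa N_p^\vee/\fm N_p^\vee.
\]
The factor belonging to $\kappa$ is therefore $\prod_{i=0}^{\sigma-1}(1-q^{i-k})\prod_{j\ge1}(1-q^{-k-j})$. Multiplied over all $\fm\ni p$, the first product gives $\#\Sur(\Z[x]^k,N_p^\vee)/(\#N_p)^k$, by Nakayama's lemma. The second gives $\prod_{j\ge1}(1-p^{1-k-j})$, by the Euler product for the zeta function of $\F_p[x]$. This proves the formula, and tightness shows that the total mass is one.

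The limit is the same for matrices that are uniform modulo $p^m$, for each $m$. So Theorem \ref{thm:VW}(i) identifies its underlying group when $k=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:smith} and \ref{thm:module}}\label{sec:global}
Assume (A3) throughout this section. The main step is the following.

\begin{proposition}\label{prop:large}
There is a constant $C_0$ such that, with probability $1-o(1)$, every prime $p>n^{C_0}$ satisfies $\dim_{\F_p}M/pM\le1$, and also $M/pM=0$ if $k\ge2$.
\end{proposition}

After relabeling the coordinates, $b_n$ is odd. Put $t:=\min\{\alpha_n/2,(\ln n)^2/n\}$ and apply Lemma \ref{lem:twopoint} with $p=2$, so that $0<|\bD_{i,j}|\le2n^T$.

Let $C\ge1$ be a constant, to be chosen large in terms of $T$, and put $C_0:=C+T+1$. Call a field \emph{admissible} if its characteristic is zero or exceeds $n^{C_0}$. Call a maximal ideal admissible if its residue field is. The integers $b_n$ and $\bD_{i,j}$ are nonzero in every admissible field. Exponents written $O(1)$ depend on $T$ but not on $C$.

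\subsection{Anti-concentration over all admissible fields}

\begin{lemma}\label{lem:kernel}
With probability $1-o(1)$, the following holds for every admissible field $F$ and every $\lambda\in F$. Every nonzero $v\in F^n$ orthogonal to $c_1(\lambda),\ldots,c_{n-2}(\lambda)$ satisfies $\rho^*(v)\le n^{-C}$.
\end{lemma}
\begin{proof}
Condition on $(\bA,\bD)$, and call a triple $(F,\lambda,v)$ violating the statement a \emph{witness}. Take $K$ from Lemma \ref{lem:dichotomy} with constants $64$ and $1$. An admissible field has no nonzero additive subgroup of order below $2n^C$. So, for every witness, either $v$ has at most $K/t$ nonzero coordinates, or some $j_0$ satisfies
\begin{equation}\label{eq:swap}
\rho_{t/K}\bigl((\bD_{i,j_0}v_i)_{i}\bigr)>64\rho^*(v).
\end{equation}

\emph{Sparse witnesses.} Let $v$ have support $I$ of size $w\le K/t$. Restrict the columns $j\le n-2$, $j\notin I$, of $\bX$ to the rows in $I$. They are orthogonal to $v$, so their span over the prime field contains no standard basis vector. This is a condition on minors of absolute value at most $n^{(T+1)w}$. We may therefore take the prime field to be $\Q$, or an admissible $\F_p$ with $p\le n^{(T+1)w}$.

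Fix $I$, the field, and the indices of fewer than $w$ columns forming a basis of the span. Condition on these columns. By Lemma \ref{lem:basic}(a) in the quotient space, each of at least $n/2$ other columns lies in their span with probability at most $e^{-tw/(2K)}$. The total probability is at most $\sum_{w\ge1}n^{(T+3)w}e^{-twn/(4K)}=o(1)$.

\emph{Other witnesses.} Fix $j_0$ and $\rho\in[n^{-C},1/64]$. Let $\mathcal E$ be the event that some witness satisfies \eqref{eq:swap} and $\rho<\rho^*(v)\le2\rho$. It suffices to show that $\P(\mathcal E)$ is exponentially small, since $O_C(n\ln n)$ such events cover all cases.

Put $m:=\lfloor n/2\rfloor$. Independently of $\bX$, let $u_1,\ldots,u_m$ be independent copies of $(\bD_{i,j_0}\eta_i)_i$ with $\eta$ a $(t/K)$-lazy vector. Let $\mathcal E'$ be the event that their entries are at most $2n^{T+1}$ in absolute value and that, for some witness with $\rho^*(v)\le2\rho$, they are orthogonal to $v$ and linearly independent over $F$.

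On $\mathcal E$, fix a witness and expose the $u_a$ in turn. Each is orthogonal to $v$ with probability at least $64\rho$. It lies in the span of its predecessors with probability at most $e^{-tn/(4K)}=o(\rho)$, by Lemma \ref{lem:basic}(b). It has an oversized entry with probability $o(\rho)$. Thus
\begin{equation}\label{eq:lower}
\P(\mathcal E')\ge(32\rho)^m\,\P(\mathcal E).
\end{equation}

For an upper bound, fix $u=(u_1,\ldots,u_m)$ and suppose that $\mathcal E'$ holds. Choose $J\subseteq\{1,\ldots,n-2\}$ such that $u$ and $c_J(\lambda):=(c_j(\lambda))_{j\in J}$ form a basis of the span of $u,c_1(\lambda),\ldots,c_{n-2}(\lambda)$. This span is orthogonal to $v$, so at least $m-1$ indices $j\le n-2$ lie outside $J$. For each such $j$, let $\fa_j\subseteq\Z[x]$ be generated by the maximal minors of $(u,c_J,c_j)$. All $\fa_j$ lie in the kernel $\fp$ of the map $\Z[x]\to F$, $x\mapsto\lambda$.

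We choose a prime ideal $\fq$ with $\sum_j\fa_j\subseteq\fq\subseteq\fp$ as follows. If all $\fa_j$ vanish, let $\fq:=0$. Otherwise take the first nonzero minor of some $\fa_{j_1}$, and an irreducible factor $f\in\fp$ of it. If $f$ divides all the minors, let $\fq:=(f)$. Otherwise take the first minor $f'\notin(f)$ of some $\fa_{j_2}$. Then $\fp$ is maximal and contains $(f,f')$, and we let $\fq:=\fp$.

Given $u,c_J,c_{j_1},c_{j_2}$, there are only $n^{O(1)}$ possibilities for $\fq$. Indeed, the minors and their factors have degree at most $n$ and coefficients of size at most $\exp(n^{O(1)})$, so there are $n^{O(1)}$ choices for $f$. A maximal ideal containing $(f,f')$ has residue characteristic dividing $f$, if $f$ is constant, and dividing the nonzero resultant of $f$ and $f'$ otherwise. At most $n$ such ideals lie above each prime.

Fix $J,j_1,j_2$, condition on the corresponding columns, and fix $\fq$. We may discard $\fq$ unless there is a triple $(F,\lambda,v)$ such that $\fq$ vanishes at $\lambda$, the vectors $u,c_J(\lambda)$ are independent and orthogonal to $v$, and $\rho^*(v)\le2\rho$. Fix one such triple; this uses only the exposed columns. For every other $j$, the inclusion $\fa_j\subseteq\fq$ forces $v\cdot c_j(\lambda)=0$. These last events are independent, and each has probability at most $2\rho$. Hence
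\[
\P(\mathcal E')\le2^nn^{O(1)}(2\rho)^{m-3}.
\]
Together with \eqref{eq:lower}, this gives $\P(\mathcal E)\le2^n16^{-m}n^{3C+O(1)}$.
\end{proof}

\subsection{The cofactor vector}
Define $v\in\Z[x]^n$ and $P_1,P_2\in\Z[x]$ by
\[
v\cdot y:=\det(c_1,\ldots,c_{n-2},b,y),\qquad P_1:=v\cdot c_{n-1},\qquad P_2:=v\cdot c_n.
\]
The $v_i$ have degree at most $n-2$ and coefficients of size at most $\exp(n^{O(1)})$. The polynomials $v_{n-1}$ and $P_1$ have degrees $n-2$ and $n-1$, and both have leading coefficient $\pm b_n$.

\begin{lemma}\label{lem:span}
With probability $1-o(1)$, the $v_i$ span the rational polynomials of degree at most $n-2$.
\end{lemma}
\begin{proof}
Put $\tilde\bX_{i,j}:=\bX_{i,j}-b_i\bX_{n,j}/b_n$ for $i,j<n$. Use $b$ to clear the last row of the determinant. For $y\in\Q^{n-1}$ this gives
\[
v\cdot(y,0)=\pm b_n\,e_{n-1}^{\rm T}\adj(x\bI-\tilde\bX)y.
\]
This polynomial vanishes only if $e_{n-1}^{\rm T}\tilde\bX^ay=0$ for all $a\ge0$. So it suffices to show that the walk matrix of $b_n\tilde\bX^{\rm T}$ and $e_{n-1}$ is nonsingular. Given the last row of $\bX$, the integer matrix $b_n\tilde\bX^{\rm T}$ satisfies (A1) at $p=2$. By Theorem \ref{thm:local}, applied with the worst last row for each $n$, the $2$-adic cokernel of this walk matrix is finite with probability $1-o(1)$.
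\end{proof}

Let $\mathcal G$ be the event that the conclusions of Lemmas \ref{lem:kernel} and \ref{lem:span} hold. It is determined by $(\bA,\bD)$ and the first $n-2$ columns. On $\mathcal G$, for $\lambda$ in an admissible field,
\begin{equation}\label{eq:v}
v(\lambda)\ne0\quad\Longrightarrow\quad\rho^*(v(\lambda))\le n^{-C}.
\end{equation}
Also on $\mathcal G$, Cramer's rule shows that the ideal $(v_1,\ldots,v_n)$ contains a nonzero integer of size at most $\exp(n^{O(1)})$. So $v$ has no complex zero, and the set $Z$ of admissible maximal ideals containing every $v_i$ has size $n^{O(1)}$.

\begin{lemma}\label{lem:watch}
For $C$ sufficiently large, with probability $1-o(1)$ the set $Z$ is disjoint from the support of $M$.
\end{lemma}
\begin{proof}
Let $Z_i\subseteq Z$ be the set of admissible $\fm$ modulo which $b,c_1,\ldots,c_{\min\{i-1,n-2\}}$ are dependent. Let $V_i(\fm)$ be the span of $b,c_1,\ldots,c_{i-1}$ modulo $\fm$. Both are determined by the first $i-1$ columns.

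Suppose that $\mathcal G$ holds and that $\fm\in Z$ lies in the support. The $n+1$ vectors $b,c_1,\ldots,c_n$ span a proper subspace modulo $\fm$, so $c_i\in V_i(\fm)$ for at least two indices $i$. For the second such index we have $\fm\in Z_i$. By Lemma \ref{lem:kernel}, the space $V_i(\fm)$ is orthogonal to a vector with $\rho^*\le n^{-C}$.

Condition on $(\bA,\bD)$ and the first $i-1$ columns, and suppose that $\#Z_i\le n^{O(1)}$, as it is on $\mathcal G$. For each $\fm\in Z_i$ admitting such an orthogonal vector, $\P(c_i\in V_i(\fm))\le n^{-C}$. A union bound over $i$ and $\fm$ gives $n^{O(1)-C}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large} for $k\ge2$]
Work on $\mathcal G$. Let $b'$ be the second column of $\bB$, and put $P_0:=v\cdot b'$. The kernel of $y\mapsto v\cdot y$ on $\Q^n$ is $\Q b$, so $P_0\ne0$. Expose column $n-1$. By \eqref{eq:v}, the polynomials $P_0$ and $P_1$ have a common complex root with probability at most $n^{1-C}$. If they have none, then their resultant shows that they lie in only $n^{O(1)}$ common admissible maximal ideals. Expose column $n$. By \eqref{eq:v}, each of these ideals outside $Z$ contains $P_2$ with probability at most $n^{-C}$. Every ideal in the support contains $P_0,P_1,P_2$, so Lemma \ref{lem:watch} completes the proof.
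\end{proof}

\subsection{Congruences between random points of the plane}

\begin{lemma}\label{lem:sieve}
Let $\K$ be a number field of degree $d$, and let $\mathscr Q$ be any set of maximal ideals of its ring of integers $\mathcal O$. Let $r\ge2$ be even, $h\ge1$, and $\gamma>0$. Let $z,z'\in\mathcal O^2$ be independent random points. Suppose that, for each of the two points, each of the following events has probability at most $\gamma$:
\begin{enumerate}
\item[(i)] it is a zero of a given nonzero polynomial over $\K$ of degree at most $2r$;
\item[(ii)] it lies in a given residue class modulo a given $\fp\in\mathscr Q$;
\item[(iii)] one of its coordinates has a conjugate of absolute value greater than $e^h$.
\end{enumerate}
Then, with an absolute implied constant,
\[
\P(z\equiv z'\bmod\fp\text{ for some }\fp\in\mathscr Q)=O\bigl(dh(r^{-1}+r^8\gamma)\bigr).
\]
\end{lemma}
\begin{proof}
Take $m:=r^2/2$ independent copies of each point, say $z_1,\ldots,z_m$ and $z'_1,\ldots,z'_m$. Let $\Delta\in\mathcal O$ be the determinant of the matrix whose rows are the values at these points of the $r^2$ monomials $y_1^ay_2^{a'}$ with $0\le a,a'<r$. Expose the rows in turn. By (i) and (iii), except with probability $2r^2\gamma$, we have $\Delta\ne0$ and no point has a large conjugate. In that case $\ln|N_{\K/\Q}(\Delta)|=O(dhr^3)$, so $\Delta$ lies in $O(dhr^3)$ maximal ideals.

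Call $(i,j)$ \emph{bad at $\fp\in\mathscr Q$} if $z_i\equiv z_j'\bmod\fp$. If $z_i\ne z'_j$ and neither has a large conjugate, then $(i,j)$ is bad at only $O(dh)$ ideals. Any other pair involves a further independent point. By (ii), it is bad at one of these ideals with probability $O(dh\gamma)$. So, outside an event of total probability $O(dhr^8\gamma)$, the conclusions of the first paragraph hold and no two pairs are bad at the same ideal.

If a pair is bad at $\fp$, then two rows agree modulo $\fp$, and hence $\Delta\in\fp$. Outside the exceptional event, the proportion of bad pairs is therefore $O(dhr^3/m^2)=O(dh/r)$. The expected proportion of bad pairs is the probability in the statement.
\end{proof}

We now prepare to verify (i). Fix $(\bA,\bD)$ and the first $n-2$ columns so that $\mathcal G$ holds. For $\xi\in\Z^n$, put $f_\xi:=\sum_i\bD_{i,n}\xi_iv_i$. Given $(\lambda,\lambda')\in\C^2$, put
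\[
\ev(f):=\Bigl(f(\lambda),\frac{f(\lambda')-f(\lambda)}{\lambda'-\lambda}\Bigr),
\]
where the second coordinate is $f'(\lambda)$ if $\lambda=\lambda'$. Call $(\lambda,\lambda')$ \emph{$\delta$-degenerate} if, for independent $t$-lazy vectors $\eta$ and $\eta'$, the vectors $\ev(f_\eta)$ and $\ev(f_{\eta'})$ are linearly dependent with probability greater than $\delta$.

\begin{lemma}\label{lem:degenerate}
If $\delta^2\ge12n^{1-C}$, then at most $8n^2\delta^{-2}$ points of $\C^2$ are $\delta$-degenerate.
\end{lemma}
\begin{proof}
The determinant of $\ev(f)$ and $\ev(g)$ is $-R_{f,g}(\lambda,\lambda')$, where
\[
R_{f,g}(x,y):=\frac{f(x)g(y)-f(y)g(x)}{x-y}.
\]
We claim that $R:=R_{f_\eta,f_{\eta'}}$ vanishes on a given irreducible curve $\Gamma\subseteq\C^2$ with probability at most $2n^{-C}$. Since $R$ is symmetric, we may assume that $x$ is nonconstant on $\Gamma$. Apply \eqref{eq:v} at one point of $\Gamma$. Except with probability $n^{-C}$, the polynomial $f:=f_\eta$ is such that $f(y)$ does not vanish identically on $\Gamma$. Fix such an $f$.

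Let $V$ be the space of $g\in\Q[x]$ of degree at most $n-2$ for which $R_{f,g}$ vanishes on $\Gamma$. The identity
\[
R_{f,xg}=yR_{f,g}-f(y)g(x)
\]
shows that $V\cap xV=0$. Hence $\dim V\le n/2$. By Lemmas \ref{lem:span} and \ref{lem:basic}(b), we get $\P(f_{\eta'}\in V)\le e^{-t(n-2)/4}\le n^{-C}$. This proves the claim.

Take two independent copies of $R$. They have degree at most $2n$. Except with probability $2(2n+1)n^{-C}\le\delta^2/2$, the first is nonzero and the second vanishes on none of its components. They then have at most $4n^2$ common zeros, by B\'ezout's theorem. For each degenerate point, the probability that this event holds and that the point is a common zero is at least $\delta^2/2$. Summing over the degenerate points gives the bound.
\end{proof}

\begin{lemma}\label{lem:curves}
Suppose that $(\lambda,\lambda')$ is not $\delta$-degenerate, and let $\xi$ have independent Poisson$(t)$ coordinates. Then a nonzero polynomial of degree $d$ vanishes at $\ev(f_\xi)$ with probability at most $2d\delta^{1/8}$.
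\end{lemma}
\begin{proof}
Write $\ev(f_\xi)=z_1+z_2$, where $z_1,z_2$ come from independent Poisson$(t/2)$ vectors. Let $\beta$ be the supremum of the probability that $z_1$ lies on a given line. If four independent copies of $z_1$ lie on one line, then two differences of them are linearly dependent. Hence $\beta^4\le\delta$.

We may assume that the polynomial defines an irreducible curve $\Gamma$. If $\Gamma$ is a line, then the probability is at most $\beta$. Otherwise, translates of $\Gamma$ by distinct vectors are distinct, so they meet in at most $d^2$ points. With $z_2'$ an independent copy of $z_2$, the Cauchy--Schwarz inequality gives
\[
\P(z_1+z_2\in\Gamma)^2\le\P(z_1+z_2\in\Gamma,\ z_1+z_2'\in\Gamma)\le\P(z_2=z_2')+d^2\beta\le(1+d^2)\beta.\qedhere
\]
\end{proof}

\subsection{Combining the estimates}
\begin{proof}[Proof of Proposition \ref{prop:large} for $k=1$]
Let $a$ be a sufficiently large integer depending on $T$, and put
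\[
h:=n^a,\qquad r:=2n^{a+5},\qquad\gamma:=r^{-9},\qquad\delta:=(\gamma/(4r))^8.
\]
Choose $C$ so large that Lemma \ref{lem:watch} applies and $n^{-C}\le\delta^2n^{-3}$. Work on $\mathcal G$ and expose column $n-1$. By Lemma \ref{lem:degenerate} and \eqref{eq:v}, except with probability $8/n$, no root of $P_1$ is the first coordinate of a $\delta$-degenerate point. Assume this from now on.

Let $\lambda,\lambda'$ be two members of the list of roots of $P_1$, counted with multiplicity, and put $\K:=\Q(\lambda,\lambda')$. The numbers $b_n\lambda$ and $b_n\lambda'$ are algebraic integers. Let $\mathscr Q$ be the set of admissible maximal ideals of $\mathcal O$ modulo which $v(\lambda)\ne0$. We claim that
\begin{equation}\label{eq:pair}
\P\bigl(\ev(P_2)\equiv0\bmod\fp\text{ for some }\fp\in\mathscr Q\bigr)=O(n^{-3}).
\end{equation}

The last column of $\bY$ has the law of a Poisson$(2t)$ vector conditioned on having no coordinate above $1$. That condition has probability at least $1-2nt^2\ge1/2$. So, at the cost of a factor $2$, we may replace the column by $\xi+\xi'$ with independent Poisson$(t)$ vectors $\xi,\xi'$. Then $b_n^n\ev(P_2)=z-z'$, where
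\[
z:=b_n^n\ev\Bigl(xv_n-\sum_i\bA_{i,n}v_i-f_\xi\Bigr),\qquad z':=b_n^n\ev(f_{\xi'})
\]
are independent points of $\mathcal O^2$.

We check the hypotheses of Lemma \ref{lem:sieve}. Condition (i) follows from Lemma \ref{lem:curves}. Condition (ii) follows from \eqref{eq:atom} and \eqref{eq:v}, applied to the first coordinate. For (iii), all roots of $P_1$ have size at most $\exp(n^{O(1)})$, and the coordinates of $\xi$ and $\xi'$ are at most $n$ except with probability $o(\gamma)$. So (iii) holds if $a$ is large enough. Since $[\K:\Q]\le n^2$, the lemma gives the bound $O(n^2h/r)$, which is \eqref{eq:pair}.

With probability $1-o(1)$, none of the at most $n^2$ events in \eqref{eq:pair} occurs, and the conclusion of Lemma \ref{lem:watch} holds. Suppose that nevertheless $\dim M/pM\ge2$ for some $p>n^{C_0}$. The characteristic polynomial of $x$ on $M/pM$ is the greatest common divisor in $\F_p[x]$ of the maximal minors of $(c_1,\ldots,c_n,b)$. So it has degree at least two and divides both $P_1$ and $P_2$.

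Modulo a prime $\mathfrak P$ above $p$ in the splitting field of $P_1$, this polynomial has a factor $(x-\lambda)(x-\lambda')$ with $\lambda,\lambda'$ as above. Thus $\ev(P_2)\equiv0\bmod\mathfrak P$. Evaluation at $\lambda$ modulo $\mathfrak P$ defines a maximal ideal in the support of $M$, so $v(\lambda)\not\equiv0\bmod\mathfrak P$ by Lemma \ref{lem:watch}. Hence one of the events in \eqref{eq:pair} occurs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:smith} and \ref{thm:module} and Corollary \ref{cor:conj}]
Put $L:=C_0\ln n$, or $L:=\max\{C_0\ln n,\ln y_n\}$ for the corollary. Fix $R\ge2$ and sum Corollary \ref{cor:tail}(b) over $R<p\le e^L$. Together with Proposition \ref{prop:large}, this shows that the following holds with probability at least $1-27/R-o(1)$. If $k\ge2$, then $M_p=0$ for all $p>R$. If $k=1$, then $\dim M/pM\le1$ for all $p>R$, and $p^2\nmid\det\bW$ for all $R<p\le e^L$.

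Up to this error, each event in question is decided by the primes $p\le R$, provided that $R$ exceeds the prime factors of $\#N$ or of the $a_j$. Theorem \ref{thm:local} applies to these primes. For $k=1$ it shows that $\det\bW\ne0$ with probability $1-o(1)$, and that the $p$-adic valuations of $h_1,h_2,\ldots$ converge in total variation to $\delta_1,\delta_2,\ldots$, independently over $p\le R$. Moreover, $\P(\#G_p\le p)=\theta(\{p\})$. Letting $R\to\infty$ gives all three formulas. For $k\ge2$ the same estimates show that $\#M$ is tight, so the limits sum to one.
\end{proof}

\section{Proof of Theorem \ref{thm:weights}}\label{sec:weights}
The entries satisfy (A1) at every prime with $\alpha_n=1/3$, so Theorem \ref{thm:local} treats any finite set of primes. For a matrix that is uniform modulo $p^2$, \cite[Proposition 2.5]{VW} gives
\[
\P(p^2\nmid\det\bW)=(1+p^{-1})\prod_{j=1}^{n-1}(1-p^{-j})=1-O(p^{-2}).
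\]
Our matrix is within total variation distance $n^2p^2/H$ of uniform modulo $p^2$. So the primes $R<p\le H^{1/4}$ contribute $O(1/R)+o(1)$. It remains to exclude squares of primes $p>H^{1/4}$. Put $d:=n(n-1)/2$ and $\nu:=|\det\bW|$, and note that $\nu\le\nu_{\max}:=n!(nH)^d$.

\subsection{The size of the determinant}
We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:size}
\nu\ge\tfrac12(4n^3)^{-d}H^d.
\end{equation}
As a function of $\bX$, the determinant is a homogeneous polynomial $\Psi$ of degree $d$. It equals $\pm1$ at the adjacency matrix of a directed path. The inequality of Brudnyi and Ganzburg \cite{BG} states that a polynomial of degree $d$ satisfies $\sup_{[0,1]^m}|\Psi|\le(4m/\operatorname{vol}E)^d\sup_E|\Psi|$ for measurable $E\subseteq[0,1]^m$. Hence $|\Psi(\mathbf U)|\ge(4n^3)^{-d}$ with probability at least $1-1/n$ when $\mathbf U$ is uniform on $[0,1)^{n\times n}$. Take $\bX=\lfloor H\mathbf U\rfloor$. Then $|\Psi(\bX/H)-\Psi(\mathbf U)|\le d\,n!\,n^d/H$, and \eqref{eq:size} follows.

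\subsection{Counting matrices through ideals}
Suppose that \eqref{eq:size} holds. Put $f:=\det(x\bI-\bX)=x^n+a_1x^{n-1}+\cdots+a_n$ and $(f_1,\ldots,f_n)^{\rm T}:=\adj(x\bI-\bX)b$. The coefficient of $x^{n-1-j}$ in this vector is $\bX^jb+a_1\bX^{j-1}b+\cdots+a_jb$. So the $f_i$ span a lattice $\Lambda$ of index $\nu$ in the integer polynomials of degree less than $n$. The identities
\[
xf_i=\sum_j\bX_{i,j}f_j+f
\]
show that $I:=\Lambda+f\Z[x]$ is an ideal of index $\nu$, and that $(f,f_1,\ldots,f_n)$ determines $\bX$. The ideal $I$ determines $\Lambda$.

Let $\mathcal B$ be the box of real polynomials of degree less than $n$ whose coefficient of $x^{n-1-j}$ has absolute value at most $n(nH)^j$ for each $j$. Since $|a_j|\le(nH)^j$, we have $f_i\in\mathcal B$ and $f-x^n\in H\mathcal B$. Blichfeldt's theorem \cite{Bli} states that a convex body $\mathcal K$ containing $n+1$ affinely independent points of $\Lambda$ contains at most $n!\operatorname{vol}(\mathcal K)/\nu+n$ of them. By \eqref{eq:size},
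\[
\#(\Lambda\cap\mathcal B)\le n^{O(n^2)},\qquad\#(\Lambda\cap2H\mathcal B)\le n^{O(n^2)}H^n.
\]
Two choices of $f$ for the same ideal differ by an element of $\Lambda\cap2H\mathcal B$. So each ideal arises from at most $n^{O(n^3)}H^n$ matrices.

By a theorem of Segal \cite{Seg}, the ideals of finite index satisfy $\sum_I[\Z[x]:I]^{-s}=\prod_{j\ge1}\zeta(j(s-1))$. Thus the number of ideals of index $\nu$ is $\nu$ times the number of factorizations $\nu=\prod_{j\ge1}m_j^j$. If $p^2\mid\nu$, then $p^2\mid m_1$ or $p\mid m_j$ for some $j\ge2$. Summing over $m_1$ first shows that there are $O(\nu_{\max}/p^2)$ such factorizations with $\nu\le\nu_{\max}$.

The number of matrices that satisfy \eqref{eq:size} and have $p^2\mid\nu$ for some $p>H^{1/4}$ is therefore at most
\[
n^{O(n^3)}H^n\nu_{\max}^2H^{-1/4}\le n^{O(n^3)}H^{n^2-1/4}=o(H^{n^2}).
\]
This proves Theorem \ref{thm:weights}.\qed

\section{Future work}\label{sec:future}
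By Corollary \ref{cor:conj}, the conjecture of \cite{VW} would follow if, with high probability, no prime $p>y_n$ satisfied $p^2\mid h_1$. Lemma \ref{lem:sieve} needs two congruences modulo $p$, and this event supplies one congruence modulo $p^2$. The count in Section \ref{sec:weights} loses a factor that exceeds the total number of $\{0,1\}$-matrices. A further idea thus seems necessary.

It would also be interesting to prove Theorem \ref{thm:smith} under the sharp condition $n\alpha_n-\ln n\to\infty$ of \cite{Shen}, and to find its analogue for the symmetric matrices of \cite{LVW}. In the symmetric case the relevant minors are quadratic in the last column, so the additive splitting used in \eqref{eq:pair} would have to be replaced.

\begin{thebibliography}{99}
\bibitem{Bli} H.F. Blichfeldt. Notes on geometry of numbers. \emph{Bull. Amer. Math. Soc.}, 1921.
\bibitem{BP} E. Bombieri and J. Pila. The number of integral points on arcs and ovals. \emph{Duke Math. J.}, 1989.
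\bibitem{BG} Yu.A. Brudnyi and M.I. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.}, 1973.
\bibitem{CMMM} M. Campos, L. Mattos, R. Morris, and N. Morrison. On the singularity of random symmetric matrices. \emph{Duke Math. J.}, 2021.
\bibitem{Eke} T. Ekedahl. An infinite version of the Chinese remainder theorem. \emph{Comment. Math. Univ. St. Pauli}, 1991.
\bibitem{Gal} P.X. Gallagher. A larger sieve. \emph{Acta Arith.}, 1971.
\bibitem{Hal} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 1977.
\bibitem{HV} H.A. Helfgott and A. Venkatesh. How small must ill-distributed sets be? In \emph{Analytic Number Theory: Essays in Honour of Klaus Roth}, 2009.
\bibitem{KKS} J. Kahn, J. Koml\'os, and E. Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.}, 1995.
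\bibitem{Lee} J. Lee. Sharp threshold for universality of cokernels of random matrices over finite fields. \emph{Proc. London Math. Soc.}, 2026. arXiv:2511.13070.
\bibitem{LO} K. Luh and S. O'Rourke. Eigenvectors and controllability of non-Hermitian random matrices and directed graphs. arXiv:2004.10543, 2020.
\bibitem{LVW} N. Lvov and A. Van Werde. On the satisfaction frequency of spectral characterization conditions. arXiv:2603.26932, 2026.
\bibitem{NW} H.H. Nguyen and M.M. Wood. Random integral matrices: universality of surjectivity and the cokernel. \emph{Invent. Math.}, 2022.
\bibitem{Odl} A.M. Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 1988.
\bibitem{Seg} D. Segal. Ideals of finite index in a polynomial ring. \emph{Quart. J. Math.}, 1997.
\bibitem{Shen} J. Shen. Sharp threshold for universality of rational canonical forms over a finite field. arXiv:2609.01413, 2026.
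\bibitem{TV} T. Tao and V. Vu. On random $\pm1$ matrices: singularity and determinant. \emph{Random Structures Algorithms}, 2006.
\bibitem{VW} A. Van Werde. Cokernel statistics for walk matrices of directed and weighted random graphs. arXiv:2401.12655, 2024.
\bibitem{Wang} W. Wang. A simple arithmetic criterion for graphs being determined by their generalized spectra. \emph{J. Combin. Theory Ser. B}, 2017.
\bibitem{Xiang} Z. Xiang. Almost all graphs are determined by their generalized spectrum. arXiv:2610.11047, 2026.
\end{thebibliography}

\end{document}
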